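\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lens}{Lens}
\DeclareMathOperator{\Close}{Close}
\DeclareMathOperator{\Sent}{Sent}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\smin}{\sigma_{\min}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Polynomial-Time Algorithms for Disjoint Near-Shortest Paths\\ in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of connecting $k$ terminal pairs in a positively weighted directed graph by vertex-disjoint paths. It is NP-hard already for $k=2$. Three recent papers solve it in polynomial time for every fixed $k$ when all paths must be exactly shortest. We show that exactness is not needed.

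A path has \emph{stretch} at most $\lambda$ if each of its subpaths is within a factor $\lambda$ of shortest. We give a deterministic $n^{O(k\lambda\log(k\lambda))}$-time algorithm that finds disjoint paths whenever disjoint paths of stretch at most $\lambda$ exist. Its output weighs no more than the best such solution. To our knowledge, no polynomial-time algorithm of this kind was known for any $\lambda>1$, even for two pairs.

The method also gives two exact algorithms. For positive integer weights, we decide whether there are disjoint paths within an additive slack $\ell$ of shortest in time $2^{O(k\ell)}n^{O(k\log k)}$. For fixed $k$, this is polynomial up to logarithmic slack. We also find $k$ shortest paths of minimum overlap in polynomial time for every fixed $k$, answering a question of Choudhary, Kumar and Saggi. This holds even if each pair has its own weight function, provided these functions agree up to a constant factor.
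\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed graph with $n$ vertices and positive edge weights $w$, and let $(s_1,t_1),\dots,(s_k,t_k)$ be terminal pairs. A \emph{linkage} is a tuple $(P_1,\dots,P_k)$ of vertex-disjoint paths in which $P_i$ leads from $s_i$ to $t_i$. Deciding whether a linkage exists is NP-hard for $k=2$~\cite{FHW80}. The \emph{$k$-Disjoint Shortest Paths} problem ($k$-DSP) of Eilam-Tzoreff~\cite{ET98} asks for a linkage in which every $P_i$ is a shortest path.

This extra requirement makes the problem easier. B\'erczi and Kobayashi~\cite{BK17} solved directed $2$-DSP in polynomial time, and Choudhary, Kumar and Saggi~\cite{CKS25} obtained a much faster algebraic algorithm. Lochet~\cite{Loc21} solved the undirected problem for every fixed $k$. In November 2026, the directed problem was solved for every fixed $k$ by Cao, Qi and Wang~\cite{CQW26a}, by Amiri~\cite{Ami26}, and by Lochet, Ramanujan and Saurabh~\cite{LRS26}. The last two papers obtain time $n^{O(k^2)}$, and~\cite{LRS26} sketches an improvement to $n^{O(k\log k)}$.

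These results concern exact ties. After a generic perturbation of the weights, however small, each pair has a single shortest path and there is nothing left to choose. The proofs depend on exactness too: they use that $\dist(s_i,\cdot)$ grows by precisely the weight of each edge of $P_i$. This raises the question: \textbf{Does the directed linkage problem remain tractable when the paths are only approximately shortest?}

Bounding only the total length of each path by $(1+\eps)\dist(s_i,t_i)$ does not help, because a hard instance can be hidden in a small part of a long path (Proposition~\ref{prop:limits}). We therefore ask for the bound on every subpath. A path $P$ has \emph{stretch at most $\lambda$} if
\[
w(P[u,v])\le\lambda\cdot\dist(u,v)\qquad\text{whenever $u$ precedes $v$ on $P$.}
\]
Such paths are known as quasi-geodesics in geometry, and as paths of uniformly bounded stretch in route planning~\cite{ADGW13}. The stretch of a linkage is the largest stretch of its paths. With this definition the answer is yes, for every constant $\lambda$.

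\subsection{Our Contributions}

All our algorithms are deterministic. They apply to undirected graphs with positive weights by replacing each edge with two opposite edges. Our main result is the following.

\begin{theorem}\label{thm:stretch}
Let $\lambda\ge1$ and $0<\eps\le1$. For directed graphs with positive weights, there is an algorithm running in time $\eps^{-2k}\,n^{O(k\lambda\log(k\lambda))}$ that does one of the following.
\begin{itemize}[nosep]
\item It correctly reports that no linkage has stretch at most $\lambda$.
\item It outputs a linkage $(Q_1,\dots,Q_k)$ with $w(Q_i)\le(\lambda+\eps)\dist(s_i,t_i)$ for all $i$, whose total weight is at most that of every linkage of stretch at most $\lambda$.
\end{itemize}
\end{theorem}

Next we consider additive slack. With positive integer weights, a path of slack $\ell$ consists of at most $\ell+1$ shortest paths joined by single edges. Guessing these edges reduces the problem to the exact case, but puts $\ell$ in the exponent of $n$. We remove it from there.

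\begin{theorem}\label{thm:slack}
Given a directed graph with positive integer weights and integers $0\le\ell_1,\dots,\ell_k\le\ell$, we can find a linkage with $w(P_i)=\dist(s_i,t_i)+\ell_i$ for all $i$, or decide that none exists, in time $2^{O(k\ell)}\,n^{O(k\log k)}$. The same holds with ``$\le$'' in place of ``$=$''.
\end{theorem}

The \emph{Min-$k$-DSP} problem asks for shortest $s_i$--$t_i$ paths of minimum overlap. It was solved for $k=2$ in~\cite{CKS25} and left open there for $k\ge3$, in both directed and undirected graphs. Below, overlap may mean either $\sum_{i<j}|V(P_i)\cap V(P_j)|$ or the number of vertices on at least two paths.

\begin{theorem}\label{thm:min}
Let $w_1,\dots,w_k$ be positive weight functions on a directed graph, with $w_i(e)\le\lambda w_j(e)$ for all $i,j,e$. In time $n^{O(k\lambda\log(k\lambda))}$ we can find paths $P_1,\dots,P_k$ of minimum overlap, subject to each $P_i$ being a $w_i$-shortest $s_i$--$t_i$ path. Moreover, Min-$k$-DSP is solvable in time $n^{O(k\log k)}$ in every directed graph whose cycles have positive weight.
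\end{theorem}

For a single weight function, polynomial-time solvability of Min-$k$-DSP can also be derived from the decompositions in~\cite{Ami26,LRS26}. The case of different weight functions needs the new one.

Theorem~\ref{thm:stretch} does not bound the stretch of the subpaths of its output. In quasi-polynomial time we can guarantee this as well.

\begin{theorem}\label{thm:scheme}
Fix $k$, $\lambda\ge1$ and $\eps>0$. In an unweighted directed graph, in time $n^{O(\log n)}$, we can find a linkage of stretch at most $(1+\eps)\lambda$ or correctly report that none has stretch at most $\lambda$.
\end{theorem}

For $k$-DSP itself, our bound equals the one sketched in~\cite{LRS26}. We do not improve it, and we leave open whether time $n^{O(k)}$ is possible. Our dependence on $\lambda$ and $\ell$ is close to optimal, in the following sense (for the proof see the appendix).

\begin{proposition}\label{prop:limits}
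Let $k=2$, and fix $\eps>0$ and $0<\delta<1$.
\begin{enumerate}[nosep,label=(\alph*)]
\item Finding a linkage in an unweighted directed graph is NP-hard, even given that there is one with $w(P_i)\le(1+\eps)\dist(s_i,t_i)$ for $i=1,2$.
\item A running time of $n^{O(\lambda^{1-\delta})}$ in Theorem~\ref{thm:stretch} or~\ref{thm:min}, or of $2^{O(\ell^{1-\delta})}n^{O(1)}$ in Theorem~\ref{thm:slack}, would solve 3-SAT with $s$ clauses in time $2^{O(s^{1-\delta}\log s)}$.
\end{enumerate}
\end{proposition}

\subsection{Related Work}

For two pairs, $k$-DSP can be decided in linear time in undirected graphs and DAGs~\cite{AVW24}, and fast algorithms for reporting the paths appear in~\cite{CQW26b}. The problem is W[1]-hard in $k$~\cite{Loc21,BNRZ21}, so the exponent is expected to depend on $k$.

Bang-Jensen, Bellitto, Lochet and Yeo~\cite{BBLY20} gave a polynomial-time algorithm for two edge-disjoint paths of constant slack in unweighted directed graphs. Applied to the line digraph, Theorem~\ref{thm:slack} extends this to every fixed $k$ and to slack $O(\log n)$. For a single path, prescribing the slack exactly is the Exact Detour problem, shown to be fixed-parameter tractable by Bez\'akov\'a, Curticapean, Dell and Fomin~\cite{BCDF19}.

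The closest works are~\cite{Ami26,LRS26}. From them we take the plan of cutting the graph recursively along level sets of distance functions and running a dynamic program over the resulting regions. We also use their observation that a distance function can fall quickly along a path but can only rise slowly. Cuts of random radius appear in~\cite{CQW26a} too. Our other tools are region growing~\cite{LR99,GVY96} and color coding~\cite{AYZ95}. Choosing new centers at every scale is standard in doubling metrics~\cite{Tal04}, and Lemma~\ref{lem:pack} is a directed analogue of the packedness of curves~\cite{DHW12}. In our setting only the unknown solution is low-dimensional, while the graph is arbitrary. The main new step is to show that almost all earlier cuts can nevertheless be forgotten.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:decomp} proves the decomposition theorem, and Section~\ref{sec:dp} turns it into an algorithm. Section~\ref{sec:apps} derives Theorems~\ref{thm:stretch}--\ref{thm:scheme}. Two routine proofs are in the appendix.

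\section{Preliminaries}\label{sec:prelim}

Graphs have no loops or parallel edges, and paths are simple. We assume $2\le k\le n$ and that each $t_i\ne s_i$ is reachable from $s_i$. Arithmetic on weights has unit cost. We write $u\preceq v$ if $u=v$ or $u$ comes before $v$ on the path under discussion.

A \emph{routing} is a tuple $\cP=(P_1,\dots,P_k)$ of $s_i$--$t_i$ paths, not necessarily disjoint. Edges and subpaths of different paths $P_i$ are always counted as different objects. The \emph{pieces} of a set $X\subseteq V$ are the maximal subpaths of $P_1,\dots,P_k$ with all their vertices in $X$.

\begin{definition}[Straight routing]
For $\lambda\ge1$ and $\ell\ge0$, a routing is $(\lambda,\ell)$-straight if $w(P_i[u,v])\le\lambda\dist(u,v)+\ell$ for all $i$ and all $u\preceq v$ on $P_i$.
\end{definition}

Let $\Delta=\sum_e w(e)$ and $d(u,v)=\min\{\dist(u,v),\Delta\}$. Then $d$ obeys the triangle inequality and equals $\dist$ whenever the latter is finite.

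\begin{definition}[Gauges and cuts]
A gauge is a function of the form $d(p,\cdot)$ or $-d(\cdot,p)$, where $p\in V$. A cut is a pair $(f,t)$ of a gauge and a real threshold. Its sides are $\{v:f(v)\le t\}$ and $\{v:f(v)>t\}$. The margin of a vertex $v$ for this cut is $|f(v)-t|$.
\end{definition}

By the triangle inequality, every gauge satisfies
\begin{equation}\label{eq:lip}
f(v)\le f(u)+d(u,v)\qquad\text{for all }u,v\in V.
\end{equation}
An \emph{ellipse} is a set of the form $\{v:d(x,v)+d(v,y)\le r\}$. There are only $n^{O(1)}$ distinct ellipses and sides of cuts.

We use two standard facts.

\begin{lemma}[Hardy--Littlewood inequality; see {\cite[Chapter~7]{Rud87}}]\label{lem:HL}
Let $h\ge0$ be integrable on $\mathbb R$ and let $\theta>0$. The set of $t$ such that $\int_{t-r}^{t+r}h>2r\theta$ for some $r>0$ has measure at most $\frac3\theta\int_{\mathbb R}h$.
\end{lemma}

\begin{lemma}[Perfect hash families~\cite{NSS95}]\label{lem:hash}
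In time $2^{O(H)}n^{O(1)}$ one can construct a family of colorings $V\to\{1,\dots,H\}$ such that every set of at most $H$ vertices is colored injectively by one of them.
\end{lemma}

\section{Technical Overview}\label{sec:overview}

\paragraph{Exactly shortest paths.}
The algorithms of~\cite{Ami26,LRS26} give each vertex one distance coordinate for each terminal pair. They cut this space recursively into boxes that the solution crosses only a few times. Paths built in disjoint boxes cannot collide. There are polynomially many boxes, because a new bound on a coordinate replaces an old one.

\paragraph{Challenge for near-shortest paths.}
Along a path of stretch $1+\eps$, all $k$ coordinates may stay constant over a length proportional to $\eps\dist(s_i,t_i)$. To cut such a part, we must measure distances from vertices close to it. The same can happen again at every smaller scale, so the number of gauges used is unbounded. A region is then defined by all the cuts above it in the recursion, and there are too many possible regions to enumerate.

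\paragraph{Our approach.}
We confine each short subpath of the solution to the ellipse determined by its ends and its length. If these ends have a large margin for an old cut, the whole ellipse lies on the correct side, and the cut can be forgotten. We therefore choose thresholds so that no vertex of the solution has a tiny margin for many cuts.

One would like each new cut to avoid all solution vertices near an old cut. In directed graphs this can fail, since a gauge may fall through its entire range along a subpath of negligible length. We show that a new cut can always avoid the vertices near \emph{two} old cuts. The first of the two has only few subpaths near it at each scale, by Lemma~\ref{lem:HL}. This tells us in advance which gauges may be used there later. The second cut is then placed so that these gauges hardly vary, within their relevant ranges, where the two cuts meet.

We must also bound the number of pieces. Only edges along which a gauge rises through its threshold increase this number, and region growing keeps them few at each scale. To stop them from accumulating over many scales, we give extra weight to edges near the ends of existing pieces.

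\section{Decomposing Near-Shortest Paths}\label{sec:decomp}

In this section and the next, all weights are at least $1$.

\begin{theorem}\label{thm:decomp}
Given $G,k,\lambda,\ell$, there are integers $B=O(k\lambda\log(k\lambda))$ and $H=O(k(\lambda+\ell))$, and a family $\cR$ of vertex sets computable in time $n^{O(k\lambda\log(k\lambda))}$, with the following property. For every $(\lambda,\ell)$-straight routing there is a finite rooted tree in which each node has at most two children, a nonempty \emph{cluster} $X$, and a \emph{region} $R\in\cR$ containing $X$, such that:
\begin{enumerate}[nosep]
\item The root cluster is $\bigcup_iV(P_i)$. The cluster of an internal node is partitioned by those of its children.
\item The regions of the children of a node are disjoint subsets of its region.
\item Every cluster has at most $B$ pieces.
\item The pieces of a leaf cluster have at most $H$ vertices in total, counted with multiplicity.
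\end{enumerate}
\end{theorem}

Fix a $(\lambda,\ell)$-straight routing. The tree we construct depends on this routing and is used only in the analysis. Put
\begin{gather*}
\kappa=\lceil9k\lambda\rceil,\qquad \Lambda=\ln(1+5\kappa),\qquad A=144\kappa\Lambda,\qquad B=\lceil22A\rceil,\\
C=386\kappa,\qquad D=4\kappa(\log_2M+2),\qquad T=32CD^2,
\end{gather*}
where $M$ is the least number in $\{2,4,8,\dots\}$ with $M\ge2^{14}(CD)^3$. Then $M=\kappa^{O(1)}$, so $B$ and $D$ are $O(\kappa\log\kappa)$.

\subsection{Segments and phases}

A \emph{scale} is a number $2^j$ with $j\in\mathbb Z$. Let $\smin$ be the least scale that is at least $\max\{1,\ell/\lambda\}$, and let $H=\kappa\smin$.

The \emph{position} of a vertex $v$ on $P_i$ is $w(P_i[s_i,v])$. For a scale $\sigma$, a \emph{$\sigma$-segment} is a nonempty subpath formed by all vertices of some $P_i$ with positions in an interval $[j\sigma,(j+1)\sigma)$, $j\in\mathbb Z$. It has weight less than $\sigma$, and it splits into one or two $(\sigma/2)$-segments, its \emph{halves}. We write $a(S)$ and $b(S)$ for the first and last vertex of a segment $S$, and set
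\[
\Lens(S,r)=\{v:\ d(a(S),v)\le r\ \text{ and }\ d(v,b(S))\le r\}.
\]
The next lemma is the only place where straightness is used.

\begin{lemma}\label{lem:pack}
Let $\sigma\ge\smin$. Every vertex lies in $\Lens(S,3\sigma)$ for at most $\kappa$ of the $\sigma$-segments $S$.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be the first and last such segments on $P_i$. Then $d(a(S),b(S'))\le6\sigma$, so $P_i[a(S),b(S')]$ has weight at most $6\lambda\sigma+\ell\le7\lambda\sigma$. It therefore meets at most $7\lambda+2\le9\lambda$ segments of $P_i$.
\end{proof}

A nonempty set $X\subseteq\bigcup_iV(P_i)$ is \emph{$\sigma$-tight} if $X\subseteq\Lens(S,2\sigma)$ for every $\sigma$-segment $S$ that meets $X$. Nonempty subsets of a $\sigma$-tight set are $\sigma$-tight. For $\sigma\ge\smin$, Lemma~\ref{lem:pack} shows that at most $\kappa$ of the $\sigma$-segments meet such a set.

Each $\sigma$-segment has at most four \emph{tests}. A test is a gauge together with an interval of permitted thresholds. Each half $S'$ of the segment supplies the two tests
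\[
\bigl(d(a(S'),\cdot),\ [\sigma/2,\sigma]\bigr)\qquad\text{and}\qquad\bigl(-d(\cdot,b(S')),\ [-\sigma,-\sigma/2]\bigr).
\]

\paragraph{The tree.}
Each node is written $(X,\sigma)$, where $X$ is its cluster and $\sigma$ its scale. The root has cluster $\bigcup_iV(P_i)$ and a scale that is at least $\max\{\Delta,\smin\}$. Nodes of scale $\smin$ are leaves. On a branch of the tree, the nodes of one scale form a \emph{phase}.

At a node $(X,\sigma)$ with $\sigma>\smin$, take a test $(f,I)$ of a $\sigma$-segment meeting $X$ that has not yet been used in the current phase. Choose a threshold $t\in I$ as described in Section~\ref{sec:cond}. We call $(f,t)$ a cut \emph{of scale $\sigma$}. The clusters of the children are the nonempty intersections of $X$ with its two sides. A child gets scale $\sigma/2$ if all tests of all $\sigma$-segments meeting its cluster have now been used in the phase. Otherwise it keeps scale $\sigma$.

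\begin{lemma}\label{lem:tight}
At every node $(X,\sigma)$, the set $X$ is $\sigma$-tight. Each phase contains at most $4\kappa$ cuts.
\end{lemma}

\begin{proof}
The root is tight because $d\le\Delta$, and a child that keeps its scale inherits tightness. Suppose a child with cluster $X$ gets scale $\sigma/2$, and let $S'$ be a $(\sigma/2)$-segment containing some $x\in X$. Both tests supplied by $S'$ have been used, and $X$ lies on the same side as $x$ for both cuts. Since $d(a(S'),x)$ and $d(x,b(S'))$ are less than $\sigma/2$, we get $X\subseteq\Lens(S',\sigma)$.

Finally, the first cluster of a phase meets at most $\kappa$ segments, each with at most four tests.
\end{proof}

In particular, the tree is finite.

\subsection{Conditions on the thresholds}\label{sec:cond}

\subsubsection*{I. Volume}
Let $(X_0,\sigma)$ be the first node of a phase, and let $Z$ list the last vertex of each piece of $X_0$. For a solution edge $e$ and a scale $\eta$, define $N_\eta(e)$ as follows. If $e$ lies inside an $\eta$-segment $S$, it is the number of entries of $Z$ in $\Lens(S,3\eta)$. Otherwise it is $0$. Throughout the phase we use the multipliers
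\[
\omega(e)=1+\frac1B\sum_{j\ge0:\ 2^{-j}\sigma\ge\smin}2^{j/2}\,N_{2^{-j}\sigma}(e).
\]
An \emph{inner edge} of $Y\subseteq X_0$ is an edge of a $\sigma$-segment with both ends in $Y$. Let $\vol(Y)$ be the sum of $\omega(e)w(e)/\sigma$ over the inner edges of $Y$.

By Lemma~\ref{lem:pack}, each entry of $Z$ contributes to $N_\eta$ on edges of total weight at most $\kappa\eta$. So if $X_0$ has at most $B$ pieces, then
\begin{equation}\label{eq:vol}
\vol(X_0)\le\kappa+\kappa\sum_{j\ge0}2^{-j/2}\le5\kappa.
\end{equation}
An edge $uv$ \emph{rises} through the cut $(f,t)$ if $f(u)\le t<f(v)$.

\subsubsection*{II. Close segments and sentinels}
Let $\gamma=(f,t)$ be the cut made at a node $(Y,\sigma)$, and let $\rho\le\sigma$ be any scale, possibly below $\smin$. Let $\Close(\gamma,\rho)$ consist of the $\rho$-segments $S$ that lie in a $\sigma$-segment meeting $Y$ and satisfy
\[
f(a(S))\ge t-3\rho\qquad\text{and}\qquad f(b(S))\le t+3\rho.
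\]
The set $\Sent(\gamma,\rho)$ of \emph{sentinels} consists of all vertices obtained as follows. Choose a segment $S\in\Close(\gamma,\rho/M)$, a test $(f',I')$ of a segment in $\Close(\gamma,\rho)$, and an integer multiple $y\in I'$ of $\rho/T$. Take the first vertex $z$ of $S$ with $f'(z)\le y$, if there is one.

A cut made at a proper ancestor of a node $(X,\sigma)$ is \emph{active} at that node if some vertex of $X$ has margin at most $\sigma$ for it.

\subsubsection*{III. The four conditions}
We require the cut $\gamma=(f,t)$ made at $(Y,\sigma)$ to satisfy the following.
\begin{enumerate}[label=(T\arabic*)]
\item If $Y'$ is the intersection of $Y$ with either side of $\gamma$, then the inner edges of $Y$ that rise through $\gamma$ have total multiplier at most $16\Lambda\,(1+\vol(Y)-\vol(Y'))$.
\item $|\Close(\gamma,\rho)|\le C$ for every scale $\rho\le\sigma$.
\item For every active cut $\gamma'$ and every scale $\rho\le\sigma$, all vertices of $\Sent(\gamma',\rho)$ have margin greater than $2\rho/M$ for $\gamma$.
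\item No vertex of $Y$ has margin at most $\sigma/M$ for $\gamma$ and also for the cuts of two different proper ancestors.
\end{enumerate}

We build the tree from the top down. In the next three lemmas we consider one node, and assume that (T1)--(T4) hold at all its proper ancestors.

\subsection{Few active cuts and few pieces}

\begin{lemma}\label{lem:active}
At most $D$ cuts are active at the node $(X,\sigma)$.
\end{lemma}

\begin{proof}
For each $\sigma$-segment $S$ meeting $X$, let $x_S$ and $y_S$ be its first and last vertex in $X$. There are at most $2\kappa$ such vertices.

Let $(f,t)$ be active because of $x\in X\cap S$. If $X$ lies on the side $f\le t$, then~\eqref{eq:lip} gives $t\ge f(x_S)\ge f(x)-\sigma\ge t-2\sigma$. Otherwise $t<f(y_S)\le f(x)+\sigma\le t+2\sigma$. In both cases, one of the $2\kappa$ vertices has margin at most $2\sigma$.

No vertex of $X$ has margin at most $2\sigma$ for three ancestor cuts of scale at least $2M\sigma$, since the lowest of them would violate (T4). Hence at most $4\kappa$ active cuts have scale at least $2M\sigma$. The other ancestor cuts belong to at most $\log_2M+1$ phases, so there are at most $4\kappa(\log_2M+1)$ of them.
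\end{proof}

\begin{lemma}\label{lem:pieces}
The cluster of the node $(X,\eta)$ has at most $B$ pieces.
\end{lemma}

\begin{proof}
By induction, the claim holds at all proper ancestors, so~\eqref{eq:vol} applies to their phases. Sum (T1) over the proper ancestors in one phase. The volumes telescope, so the rising inner edges of these ancestors have total multiplier at most
\begin{equation}\label{eq:phase}
16\Lambda(4\kappa+5\kappa)=A.
\end{equation}

A \emph{gap} is a subpath $P_i[u,v]$ of an $\eta$-segment that has $u,v\in X$, at least one internal vertex, and no internal vertex in $X$. Distinct gaps share no edge. The number of pieces is at most $\kappa$ plus the number of gaps. By tightness, every vertex $z$ of a gap $P_i[u,v]$ satisfies
\begin{equation}\label{eq:gap}
z\in\Lens(S,3\eta)\quad\text{for every $\eta$-segment $S$ meeting $X$},
\end{equation}
because $d(a(S),z)\le d(a(S),u)+\eta$ and $d(z,b(S))\le\eta+d(v,b(S))$.

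A gap is \emph{opened} at the lowest ancestor whose cluster contains all its vertices. The cut of that ancestor has $u$ and $v$ on one side and an internal vertex of the gap on the other. So some edge of the gap rises through it, and this is an inner edge of that ancestor.

Let $g_j$ be the number of gaps opened in the phase of scale $2^j\eta$, and let $G_j=\sum_{j'>j}g_{j'}$. Let $X_0$ and $Z$ be the first cluster and the list of this phase. Each of the $G_j$ earlier gaps $P_i[u,v]$ has a vertex outside $X_0$. So the piece of $X_0$ through $u$ on $P_i$ ends in this gap, before $v$. This gives $G_j$ different entries of $Z$ satisfying~\eqref{eq:gap}. Therefore, in this phase, every edge $e$ of a gap has $N_\eta(e)\ge G_j$. Now~\eqref{eq:phase} yields
\[
g_j\,\bigl(1+2^{j/2}G_j/B\bigr)\le A.
\]
The phases with $G_j<B/4$ open at most $B/4+A$ gaps together. Each other phase opens at most $4A\cdot2^{-j/2}$, which sums to at most $14A$. Thus $X$ has at most $\kappa+B/4+15A\le B$ pieces.
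\end{proof}

\subsection{Choosing the threshold}

\begin{lemma}\label{lem:threshold}
Let $(f,I)$ be the test chosen at the node $(Y,\sigma)$. Some $t\in I$ satisfies \textup{(T1)--(T4)}.
\end{lemma}

\begin{proof}
The interval $I=[\alpha,\beta]$ has length $\sigma/2$. We show that the four conditions exclude sets of measure at most $\sigma/8$, $\sigma/8$, $\sigma/16$ and $\sigma/16$.

\medskip\noindent\textbf{Condition (T1).}
Let $h(t)$ be the total multiplier of the inner edges of $Y$ that rise through $(f,t)$. Put
\[
V^-(t)=\frac1\sigma\int_\alpha^th,\qquad V^+(t)=\frac1\sigma\int_t^\beta h.
\]
By~\eqref{eq:lip}, an edge $e$ rises for a set of thresholds of measure at most $w(e)$. So both functions are at most $\vol(Y)$, which is at most $5\kappa$ by Lemma~\ref{lem:pieces} and~\eqref{eq:vol}.

An edge $uv$ contributing to $V^+(t)$ has $f(v)>t$, so it is not an inner edge of $Y\cap\{f\le t\}$. An edge contributing to $V^-(t)$ has $f(u)\le t$, so it is not an inner edge of $Y\cap\{f>t\}$. Hence $\vol(Y)-\vol(Y')\ge\min\{V^-(t),V^+(t)\}$ for both choices of $Y'$. Moreover,
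\[
\int_I\frac{h}{1+\min\{V^-,V^+\}}\le\int_I\frac h{1+V^-}+\int_I\frac h{1+V^+}\le2\sigma\Lambda.
\]
The integrand on the left thus exceeds $16\Lambda$ on a set of measure at most $\sigma/8$.

\medskip\noindent\textbf{Condition (T2).}
To each edge $e=uv$ of a $\sigma$-segment meeting $Y$, assign the interval $J_e=[f(u),f(u)+w(e)]$. Let $h'(y)$ count the intervals containing $y$. Then $\int h'\le\kappa\sigma$. By Lemma~\ref{lem:HL} with $\theta=24\kappa$, every $t$ outside a set of measure $\sigma/8$ satisfies
\begin{equation}\label{eq:max}
\int_{t-4\rho}^{t+4\rho}h'\le192\kappa\rho\qquad\text{for all }\rho>0.
\end{equation}
Fix such a $t$ and a scale $\rho\le\sigma$, and put $W=[t-4\rho,t+4\rho]$.

Consider a subpath from $x$ to $x'$ of one of these $\sigma$-segments, of weight at least $\rho$, with $f(x)\le t+3\rho$ and $f(x')\ge t-3\rho$. We claim that its edges contribute at least $\rho$ to~\eqref{eq:max}. By~\eqref{eq:lip}, the value of $f$ at the head of an edge $e$ is at most the right end of $J_e$. So consecutive intervals skip no value when moving upwards. There are three cases.
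\begin{itemize}[nosep]
\item All its intervals lie in $W$. Then the contribution is the weight of the subpath.
\item Some $J_e$ extends above $W$. Then the intervals from $x$ up to $e$ cover $[t+3\rho,t+4\rho]$.
\item Some $J_e$ extends below $W$. Then the intervals from $e$ up to $x'$ cover $[t-4\rho,t-3\rho]$.
\end{itemize}
This proves the claim.

Let $S_1,\dots,S_q$ be the members of $\Close((f,t),\rho)$ inside one $\sigma$-segment, in order. For odd $j\le q-2$, the claim applies to the subpath from $b(S_j)$ to $a(S_{j+2})$. There are at least $q/2-1$ such subpaths, and they share no edge. Summing over the at most $\kappa$ segments and using~\eqref{eq:max}, we obtain $|\Close((f,t),\rho)|\le2\kappa+384\kappa=C$.

\medskip\noindent\textbf{Condition (T3).}
By (T2) at the ancestors, each set $\Sent(\gamma',\rho)$ has at most $C\cdot4C\cdot T$ vertices. Each vertex excludes an interval of length $4\rho/M$. By Lemma~\ref{lem:active}, the excluded measure is at most
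\[
D\cdot4C^2T\sum_{\rho\le\sigma}\frac{4\rho}M=\frac{2^{10}(CD)^3}{M}\,\sigma\le\frac\sigma{16}.
\]

\medskip\noindent\textbf{Condition (T4).}
Put $\xi=\sigma/M$. Suppose $t$ violates (T4) because of $x\in Y$ and cuts $\gamma_1=(f_1,\tau_1)$ and $\gamma_2=(f_2,\tau_2)$, where $\gamma_1$ was made above $\gamma_2$. Both cuts are active at $(Y,\sigma)$. Let $S$ be a $\xi$-segment containing $x$. By~\eqref{eq:lip}, $S\in\Close(\gamma_1,\xi)$. So there are at most $D^2C$ possible triples $(\gamma_1,\gamma_2,S)$. Fix one that occurs.

The current test belongs to a $\sigma$-segment $S^*$ meeting $Y$. By tightness, $x\in\Lens(S^*,2\sigma)$. As $|f_1(x)-\tau_1|\le\sigma$, inequality~\eqref{eq:lip} gives $S^*\in\Close(\gamma_1,\sigma)$. Thus $S$ and $(f,I)$ are admissible choices in the definition of $\Sent(\gamma_1,\sigma)$. The vertex $x$ also shows that $\gamma_1$ was active at the node where $\gamma_2$ was made. By (T3) at that node,
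\begin{equation}\label{eq:sent}
|f_2(z)-\tau_2|>2\xi\qquad\text{for all }z\in\Sent(\gamma_1,\sigma).
\end{equation}

Let $t,t'\in I$ be two violating thresholds for this triple, with witnesses $x\preceq x'$ on $S$. By~\eqref{eq:lip}, $t'-t\le3\xi$. Suppose that $t-t'>\sigma/T+3\xi$. Then some integer multiple $y$ of $\sigma/T$ lies in $[t'+\xi,\,t-2\xi)\subseteq I$. We have $f(x')\le y$, while every $x''\preceq x$ on $S$ has $f(x'')\ge f(x)-\xi\ge t-2\xi>y$. So the first vertex $z$ of $S$ with $f(z)\le y$ lies between $x$ and $x'$. It is a sentinel, and
\[
\tau_2-2\xi\le f_2(x')-\xi\le f_2(z)\le f_2(x)+\xi\le\tau_2+2\xi.
\]
This contradicts~\eqref{eq:sent}.

The violating thresholds of one triple therefore lie in an interval of length $\sigma/T+3\xi\le2\sigma/T$. All triples together exclude measure at most $2D^2C\sigma/T=\sigma/16$.
\end{proof}

\subsection{The regions}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
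Let $\cR$ consist of all sets obtained by intersecting a union of at most $\kappa$ ellipses with at most $D$ sides of cuts. This family does not depend on the routing, and it can be listed in time $n^{O(\kappa+D)}$.

Build the tree using Lemma~\ref{lem:threshold}. Property~1 holds by construction, and Property~3 is Lemma~\ref{lem:pieces}. A leaf cluster meets at most $\kappa$ segments of scale $\smin$. Each has at most $\smin$ vertices, because weights are at least $1$. This gives Property~4.

For a node $(X,\sigma)$, let $x_S,y_S$ be as in the proof of Lemma~\ref{lem:active}, and put
\[
E_S=\{v:\ d(x_S,v)+d(v,y_S)\le w(S[x_S,y_S])\}.
\]
The region of the node is $\bigcup_SE_S$, intersected with the side containing $X$ of \emph{every} cut made at a proper ancestor. It contains $X$.

Each subpath defining an ellipse of a child is contained in a subpath defining an ellipse of the parent. By the triangle inequality, the ellipses are nested in the same way. The regions of two siblings lie on opposite sides of their parent's cut. This gives Property~2.

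It remains to show that the region belongs to $\cR$. Let $(f,t)$ be an ancestor cut that is not active, and let $v\in E_S$. If $X$ lies on the side $f\le t$, then $f(v)\le f(x_S)+\sigma<t$. Otherwise $f(v)\ge f(y_S)-\sigma>t$. So omitting all inactive cuts leaves the region unchanged. By Lemma~\ref{lem:active}, at most $D$ cuts remain.
\end{proof}

\section{The Dynamic Program}\label{sec:dp}

We solve one optimization problem that covers Theorems~\ref{thm:stretch}--\ref{thm:min}. Its additional input consists of edge costs $c:E\to\mathbb R_{\ge0}$, integer \emph{tolls} $r_1,\dots,r_k:E\to\mathbb Z_{\ge0}$, an integer $U\ge0$, and a penalty $g:\{0,\dots,k\}\to[0,\infty]$ with $g(0)=g(1)=0$. A routing has \emph{toll vector} $(r_1(P_1),\dots,r_k(P_k))$ and \emph{cost}
\[
\sum_ic(P_i)+\sum_{v\in V}g\bigl(|\{i:v\in P_i\}|\bigr).
\]
We call $g$ \emph{strict} if $g(q)=\infty$ for all $q\ge2$. In that case the routings of finite cost are the linkages.

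\begin{theorem}\label{thm:master}
Suppose that $\ell=0$ or that $g$ is strict. In time $2^{O(k\ell)}(U+1)^{2k}\,n^{O(k\lambda\log(k\lambda))}$ we can output, for each $\mathbf u\in\{0,\dots,U\}^k$, either a finite-cost routing with toll vector $\mathbf u$ or ``none''. If $\cP$ is any $(\lambda,\ell)$-straight routing of finite cost with toll vector $\mathbf u$, then the output for $\mathbf u$ is a routing that costs no more than $\cP$.
\end{theorem}

\begin{proof}
A \emph{request} is a triple $(i,x,y)$ with $1\le i\le k$ and $x,y\in V$. A \emph{state} $(R,\cQ,\mathbf u)$ consists of a nonempty region $R\in\cR$, a set $\cQ$ of at most $B$ requests, and a vector $\mathbf u\in\{0,\dots,U\}^k$.

A \emph{realization} of the state assigns to each request $(i,x,y)\in\cQ$ an $x$--$y$ path in $G[R]$. The paths of index $i$ must be vertex-disjoint and have total $r_i$-toll $u_i$. The cost of a realization is defined as for routings.

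We process the states by increasing $|R|$. For each, we store the cheapest finite-cost realization, if any, among the following candidates.

\begin{description}
\item[Small candidates.] These are all realizations with at most $H$ vertices, counted with multiplicity. If $\ell=0$, then $H=\kappa$ and we enumerate them. If $g$ is strict, we try each coloring from Lemma~\ref{lem:hash} and find the cheapest realization whose vertices have distinct colors. To do so, we build the requested paths one after another, a vertex at a time. We need to remember only the current request, the current vertex, the set of used colors, and the toll vector.

\item[Glued candidates.] Take stored realizations of two states whose regions are disjoint subsets of $R$. Arrange all their paths into sequences, one for each request of $\cQ$, using paths of that request's index. Join consecutive paths in each sequence by an edge of $G$. Keep the result if these edges exist and the endpoints and tolls are as required.
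\end{description}

The output for $\mathbf u$ is the cheapest stored realization of a state $(R,\{(i,s_i,t_i):1\le i\le k\},\mathbf u)$, over all $R$.

\paragraph{Correctness.}
The two regions in a glued candidate are disjoint. So the candidate is a realization, and its cost is the sum of the two costs and the costs of the joining edges. In particular, every output is a routing with the stated toll vector.

Let $\cP$ be as in the statement, and take its tree from Theorem~\ref{thm:decomp}. The pieces of a cluster $X$ define a set $\cQ(X)$ of at most $B$ requests and a toll vector $\mathbf u(X)$. We claim that for every node, and every $R\in\cR$ containing its region, the state $(R,\cQ(X),\mathbf u(X))$ stores a realization costing no more than these pieces.

At a leaf, the pieces form a small candidate. At a node with one child, the cluster is unchanged and the claim follows from the claim for the child. At a node with two children, each piece is a concatenation of pieces of the children. Apply the same arrangement to the realizations stored for the children in their own regions. This gives a glued candidate of no greater cost. The claim at the root gives the stated guarantee.

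\paragraph{Running time.}
There are $n^{O(k\lambda\log(k\lambda))}$ regions. As there are at most $n^3$ possible requests, there are $n^{O(B)}$ request sets and arrangements. Enumerating the toll vectors of the two parts costs a factor $(U+1)^{2k}$. Color coding costs a factor $2^{O(H)}(U+1)^k$, and $H=O(k\lambda+k\ell)$. This gives the stated bound.
\end{proof}

\section{Stretch, Slack and Overlap}\label{sec:apps}

\subsection{Bounded stretch}

\begin{proof}[Proof of Theorem~\ref{thm:stretch}]
Scale the weights so that they are at least $1$. Apply Theorem~\ref{thm:master} with $\ell=0$, $c=w$, strict $g$, and
\[
r_i(e)=\left\lfloor\frac{n\,w(e)}{\eps\dist(s_i,t_i)}\right\rfloor,\qquad U=\lfloor\lambda n/\eps\rfloor.
\]
Return the cheapest output over all toll vectors, if there is one.

Every linkage of stretch at most $\lambda$ has all its tolls at most $U$. So if one exists, we return a linkage of no greater total weight. Each returned path $Q_i$ has fewer than $n$ edges and toll at most $U$. Hence $w(Q_i)\le(U+n)\,\eps\dist(s_i,t_i)/n\le(\lambda+\eps)\dist(s_i,t_i)$.
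\end{proof}

\subsection{Additive slack}

\begin{proof}[Proof of Theorem~\ref{thm:slack}]
For each edge $uv$ with $u$ reachable from $s_i$, put $r_i(uv)=\dist(s_i,u)+w(uv)-\dist(s_i,v)$. This is a nonnegative integer. Other edges cannot lie on $P_i$ and get toll $0$. The toll of an $s_i$--$t_i$ path $P$ is then exactly $w(P)-\dist(s_i,t_i)$.

A routing with all tolls at most $\ell$ is $(1,\ell)$-straight. Otherwise, replacing a violating subpath by a shortest path would give an $s_i$--$t_i$ walk of weight below $\dist(s_i,t_i)$. So Theorem~\ref{thm:master}, with $\lambda=1$, $U=\ell$, $c=0$ and strict $g$, finds a linkage for precisely those toll vectors that have one. This solves both versions of the problem.
\end{proof}

\subsection{Minimum overlap}

For negative weights we need a standard reweighting (for the proof see the appendix).

\begin{lemma}\label{lem:reweight}
If all cycles of $G$ have positive weight, we can compute in polynomial time positive weights with the same shortest paths.
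\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Let $w(e)=\min_jw_j(e)$, so that $w\le w_i\le\lambda w$. Scale all the functions by a common factor so that $w\ge1$. If $P$ is $w_i$-shortest, then so is each subpath $P[u,v]$, and
\[
w(P[u,v])\le w_i(P[u,v])=\dist_{w_i}(u,v)\le\lambda\dist_w(u,v).
\]
Thus every admissible routing is $(\lambda,0)$-straight with respect to $w$.

Put $r_i(e)=0$ if $e$ lies on a $w_i$-shortest $s_i$--$t_i$ path, and $r_i(e)=1$ otherwise. The admissible routings are exactly those with toll vector zero. Apply Theorem~\ref{thm:master} with $\ell=U=0$ and $c=0$. Take $g(q)=\binom q2$, or $g(q)=1$ for all $q\ge2$, according to the measure of overlap. The last statement of the theorem follows from Lemma~\ref{lem:reweight} and the case $\lambda=1$.
\end{proof}

\subsection{Certifying the stretch}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Assume $\eps\le1$ and put $K=\lceil8\lambda/\eps\rceil+2$. Enumerate the lengths $L_1,\dots,L_k<n$ of the paths. On path $i$, call a position \emph{$j$-round} if it is a multiple of $2^j$ or equals $L_i$. Two positions $p<q$ are \emph{linked} if, for some $0\le j\le\log_2n$, both are $j$-round and $q-p\le K2^j$. Writing $v_p$ for the vertex at position $p$, we enforce
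\begin{equation}\label{eq:linked}
q-p\le\lambda\dist(v_p,v_q)\qquad\text{for all linked }p<q.
\end{equation}

Every path of stretch at most $\lambda$ satisfies~\eqref{eq:linked}. Conversely, \eqref{eq:linked} implies stretch at most $(1+\eps)\lambda$. Indeed, positions with $q-p\le K$ are linked. For other $p<q$, choose $j\ge1$ with $(K-2)2^{j-1}<q-p\le(K-2)2^j$. Round $p$ down and $q$ up to the nearest $j$-round positions. These are linked, so
\[
q-p\le\lambda\bigl(\dist(v_p,v_q)+2^{j+1}\bigr)\le\lambda\dist(v_p,v_q)+\tfrac\eps2(q-p).
\]
This gives $q-p\le(1+\eps)\lambda\dist(v_p,v_q)$.

Now run the dynamic program of Section~\ref{sec:dp} with $\ell=0$, strict $g$, zero costs and tolls, and larger states. Each request also records the interval of positions it occupies, and the vertices at its \emph{exposed} positions: those linked to a position outside the interval. Intervals of the same index must be disjoint. There are $O(K)$ exposed positions for each $j$, and hence $O(K\log n)$ per request. A realization must agree with these records and satisfy~\eqref{eq:linked} for all linked pairs among the positions it occupies.

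Small candidates are checked directly. When two realizations are glued, joined paths must occupy adjacent intervals. A linked pair with one position in each realization is exposed in both, so it can be checked from the two states alone. An exposed position of a glued path is exposed in the part containing it, so the new records are also determined by the two states and the arrangement. The correctness proof of Theorem~\ref{thm:master} therefore applies unchanged. The running time is $n^{O(BK\log n)}$.
\end{proof}

\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:reweight}]
Let $p(v)=\min_u\dist(u,v)$ and $w'(uv)=w(uv)+p(u)-p(v)\ge0$. Cycle weights are unchanged, so the edges with $w'=0$ form an acyclic graph. Let $\tau:V\to\{1,\dots,n\}$ be a topological order of it. Choose $\delta>0$ such that $n\delta$ is at most every positive value of $w'$. Then $w'(uv)+\delta(\tau(v)-\tau(u))$ is positive on every edge. The weight of each path has changed by an amount that depends only on its ends.
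\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
The reduction of~\cite{FHW80} turns a 3-SAT formula with $s$ clauses into an unweighted two-pair instance with $n=O(s)$ vertices, which has a linkage if and only if the formula is satisfiable.

For (a), attach a new path of $\lceil n/\eps\rceil$ edges in front of each source, and move the source to its start. Every linkage of the new instance satisfies $w(P_i)\le(1+\eps)\dist(s_i,t_i)$.

For (b), every path in an unweighted graph has stretch and slack at most $n$. Taking $\lambda=n$ or $\ell=n$ proves the claims about Theorems~\ref{thm:stretch} and~\ref{thm:slack}.

For Theorem~\ref{thm:min}, create one vertex for each occurrence of a literal. From $s_1$ to $t_1$, build a chain with one gadget per variable. The gadget has two branches, padded to equal length, through the positive and the negative occurrences of the variable respectively. From $s_2$ to $t_2$, build a chain with one gadget per clause, having a two-edge branch through each of its occurrences. Let $N=O(s)$ exceed the number of edges. Let $w_i$ be $1$ on the edges of chain $i$ and $N$ on all other edges, so that $\lambda=N$.

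The $w_i$-shortest $s_i$--$t_i$ paths are exactly the paths through chain $i$. The first path chooses the false literal of each variable, and the second chooses a literal in each clause. They can be made disjoint if and only if the formula is satisfiable.
\end{proof}

\end{document}
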